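\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\skp}[1]{\langle#1\rangle}

\begin{document}

\title[Sharp mean width of random polytopes]{Sharp asymptotics for the mean width of random polytopes and the extremality of the cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_N$ be the absolute convex hull of $N$ independent uniform points in a symmetric isotropic convex body $K\subseteq\R^n$. We determine the maximum over $K$ of $\E w(K_N)/L_K$ up to a factor $1+o(1)$, as $n$ and $N$ tend to infinity with no relation between them. The cross-polytope is asymptotically extremal. For every $K$ we have $\E w(K_N)=(1+o(1))\sqrt{2\log N}L_K$ as long as $\log N\leq n/(2\log n)$, and this range is optimal, including its constant. The proof rests on a sharp estimate for the norm of matrix-valued Gaussian polynomials.
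\end{abstract}
\maketitle

\section{Introduction}

A recurring question in asymptotic convex geometry is how far the uniform measure on an isotropic convex body $K\subseteq\R^n$ can be from a Gaussian measure. Two of its best known forms, the hyperplane conjecture and the Kannan--Lov\'asz--Simonovits (KLS) conjecture, have recently been settled (see \cite{KL}, \cite{BKL}). Random polytopes provide another test. If $X_1,\dots,X_N$ are independent and uniform in $K$, the support function of
$$
K_N=\conv\{\pm X_1,\dots,\pm X_N\}
$$
records the tails of the marginals of $K$ at the level $1/N$. For standard Gaussian points the expected mean width is $(1+o(1))\sqrt{2\log N}$.

Building on the work of Dafnis, Giannopoulos and Tsolomitis \cite{DGT}, Alonso-Guti\'errez and Prochno \cite{AGP} proved that $\E w(K_N)$ has the order $\sqrt{\log N}L_K$ when $K$ is symmetric and $n\leq N\leq e^{\sqrt n}$. Giannopoulos, Hioni and Tsolomitis \cite{GHT} extended the upper bound to $N\leq e^n$ at the cost of a factor $(\log\log N)^2$. More recently, Bizeul \cite{Bi} proved that $w(K)\leq C\sqrt{n\log n}L_K$, and Brazitikos \cite[Theorem 7.1]{Br} found the optimal order for the mean width of centroid bodies. The latter result gives
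$$
\E w(K_N)\leq C\Big(\sqrt{\log N}+\log N\sqrt{\tfrac{\log n}{n}}\Big)L_K,\qquad n\leq N\leq e^n,
$$
so the Gaussian order persists while $\log N=O(n/\log n)$.

These results hold up to unspecified constants. Our purpose is to find the exact constants, for all large $N$ at once. Put
$$
q=n(1-N^{-1/n}),\qquad q_*=\frac{n}{2\log n},\qquad
\Psi=\begin{cases}\sqrt{2q}&\text{if } q\leq q_*,\\[2pt] (q+q_*)/\sqrt{2q_*}&\text{if } q>q_*.\end{cases}
$$
Note that $q=(1+o(1))\log N$ when $\log N=o(n)$. In Section \ref{SecWidth} we prove the following.

\begin{thrm}\label{Main}
Let $K\subseteq\R^n$ be a symmetric isotropic convex body. The following hold as $\min\{n,N\}\to\infty$, uniformly in $K$.
\begin{enumerate}[(i)]
\item $\E w(K_N)\leq(1+o(1))\Psi L_K$.
\item If $K$ is the cross-polytope, then $\E w(K_N)=(1+o(1))\Psi L_K$.
\item If $\log N=o(n)$, then $\E w(K_N)\geq(1-o(1))\sqrt{2\log N}L_K$.
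\end{enumerate}
The same statements hold without symmetry, with $q_*=n/(4\log n)$ and with the regular simplex in place of the cross-polytope.
\end{thrm}

This gives the exact constant and the exact range in the theorem of \cite{AGP}. Letting $N\to\infty$ first, it also gives the exact constant in Bizeul's inequality.

\begin{cor}
Let $K\subseteq\R^n$ be a symmetric isotropic convex body. If $N\to\infty$ and $\log N\leq n/(2\log n)$, then
$$
\E w(K_N)=(1+o(1))\sqrt{2\log N}L_K .
$$
If $\log N=(\alpha+o(1))n/(2\log n)$ with $\alpha>1$, this fails for the cross-polytope by the factor $(1+\alpha)/(2\sqrt\alpha)>1$. Moreover,
$$
w(K)\leq(1+o(1))\sqrt{n\log n}\,L_K,
$$
with asymptotic equality for the cross-polytope.
\end{cor}

The upper bound comes from Eldan's stochastic localization \cite{El}. Its covariance process $A_t$ is known to stay bounded up to time $c/\log n$ (see \cite{El}, \cite{Le}), and we need the best $c$. Localization destroys symmetry at once, so symmetry is not available in the usual It\^o estimates. We show instead that $A_t$ is governed by the deterministic exponential tilts of the initial measure. Write $\Lambda(b)=\log\int e^{\skp{b,x}}d\mu(x)$. Section \ref{SecCov} contains the proof of the next result.

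\begin{thrm}\label{CovThm}
Fix $\rho>0$, $L\geq2$ and $\eps\in(0,1)$. Let $\mu$ be a compactly supported isotropic log-concave measure on $\R^n$ with $\norm{\nabla^2\Lambda(b)}\leq L$ for $|b|\leq\rho$. Then, with probability $1-o(1)$ uniformly in $\mu$,
$$
\norm{A_t}<L+1\quad\text{for all }\ t\leq(1-\eps)\frac{\rho^2}{2\log n}.
$$
\end{thrm}

This in turn follows from a statement about Gaussian matrices. A \emph{flattening} of a tensor $S$ is a matrix obtained by dividing its indices into two nonempty groups, the outputs and the inputs. Let $\norm S_\flat$ be the largest operator norm of a flattening. In Section \ref{SecGauss} we prove the following.

\begin{thrm}\label{Chaos}
Fix $d_0\in\mathbb N$, $M,\rho>0$ and $\eps\in(0,1)$. Let $m\leq n^2$, and let $S_d\in\R^n\otimes\R^n\otimes(\R^m)^{\otimes d}$ be symmetric in the first two and in the last $d$ indices, with $\norm{S_d}_\flat\leq M$. Consider the matrix-valued polynomials on $\R^m$
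$$
P(b)=\sum_{d=1}^{d_0}S_d[b^{\otimes d}],\qquad P_t=e^{-t\Delta/2}P .
$$
If $G$ is a standard Gaussian vector and $0<t\leq(1-\eps)\rho^2/(2\log n)$, then
$$
\norm{P_t(\sqrt t\,G)}\leq\max_{|b|\leq\rho}\norm{P(b)}+\eps
$$
with probability $1-o(1)$ as $n\to\infty$, uniformly in $P$ and $t$.
\end{thrm}

Flattenings are a standard tool for bounding such matrices up to constants and logarithms \cite{BLNH}, and creation operators are applied to matrix concentration in \cite{BKNPW}. In Theorem \ref{Chaos} the flattenings affect only the error term. The use of entropy in its proof is inspired by the information-theoretic proofs of quantum de Finetti theorems \cite{BH}.

Our one deep input is the KLS theorem, which at present is available in preprint form. We do not quantify the $o(1)$ terms.

\section{Preliminaries and Notation}

A convex body $K\subseteq\R^n$ is isotropic if it has volume $1$, barycenter $0$ and covariance matrix $L_K^2I$. A probability measure is isotropic if it has barycenter $0$ and covariance $I$. The support function is $h_K(\theta)=\max_{x\in K}\skp{x,\theta}$, and the mean width is
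$$
w(K)=\int_{S^{n-1}}h_K\,d\sigma=(1+o(1))\frac{\E h_K(G)}{\sqrt n},
$$
where $G$ always denotes a standard Gaussian vector. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\norm\cdot$ for the operator norm, and $D(\nu\|\mu)$ for the relative entropy. The letters $c,C$ denote positive constants, absolute unless stated otherwise.

\begin{thrm}[\cite{BK}, {\cite[Theorem 1.1]{BKL}}]\label{KLS}
For every log-concave probability measure $\nu$ on $\R^n$ and every smooth $f$,
$$
\Var_\nu f\leq C\norm{\Cov\nu}\int|\nabla f|^2d\nu .
$$
\end{thrm}

See also the work of Song and Zhang cited in these papers. From now on $\mu$ is an isotropic log-concave measure with compact support and $X$ has law $\mu$. We put $r=\sqrt2$ in the symmetric case and $r=1$ in the general case.

\begin{lem}\label{Laplace}
For $|b|<r$ we have $1\leq e^{\Lambda(b)}\leq(1-|b|^2/r^2)^{-1}$. For each $\rho<r$, the hypothesis of Theorem \ref{CovThm} holds with some $L=L(\rho,r)$.
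\end{lem}

\begin{proof}
The lower bound is Jensen's inequality. A symmetric log-concave variable $\xi$ satisfies $\E\xi^{2k}\leq(2k)!(\E\xi^2/2)^k$ (see \cite{BMP}). Summing the exponential series gives the symmetric case. In general, apply this to $\skp{b,X-X'}$, with $X'$ an independent copy, and use Jensen's inequality. Finally, if $|u|=1$, $|b|\leq\rho$ and $\delta=(r-\rho)/2$, then
\[
\skp{\nabla^2\Lambda(b)u,u}\leq\E\skp{X,u}^2e^{\skp{b,X}}\leq\delta^{-2}\big(e^{\Lambda(b+\delta u)}+e^{\Lambda(b-\delta u)}\big).\qedhere
\]
\end{proof}

\begin{lem}\label{LogCov}
If $\varphi:\R^n\to\R$ is convex and $\nu$ is the probability measure proportional to $e^{-\varphi}\mu$, then $|\log\Cov\nu|^2\leq C(\int\varphi\,d\mu-\int\varphi\,d\nu)$.
\end{lem}

\begin{proof}
Let $\nu_u\propto e^{-u\varphi}\mu$ have barycenter $x_u$ and covariance $\Sigma_u$. Then $-\Sigma_u'$ is the covariance of $\varphi$ with $(x-x_u)\otimes(x-x_u)$. Theorem \ref{KLS}, applied to quadratic forms in the isotropic position of $\nu_u$, and the Cauchy--Schwarz inequality give
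$$
|\Sigma_u^{-1/2}\Sigma_u'\Sigma_u^{-1/2}|^2\leq C\Var_{\nu_u}\varphi.
$$
Since $\frac d{du}|\log\Sigma_u|^2=2\Tr(\log\Sigma_u\cdot\Sigma_u^{-1/2}\Sigma_u'\Sigma_u^{-1/2})$, we obtain $|\log\Sigma_1|^2\leq C\int_0^1\Var_{\nu_u}\varphi\,du$. The last integral equals $\int\varphi\,d\mu-\int\varphi\,d\nu$.
\end{proof}

Let $\Lambda^*$ be the Legendre transform of $\Lambda$, and put $Q_p=\{\Lambda^*\leq p\}$ for $p>0$. By convex duality and Lemma \ref{Laplace},
\begin{equation}\label{Qp}
h_{Q_p}(\theta)=\inf_{s>0}\frac{p+\Lambda(s\theta)}s,\qquad Q_p\subseteq(2p+1)B_2^n .
\end{equation}
If $\mu$ is uniform on a convex body, then $e^{-\Lambda^*/n}$ is concave on its interior. This is the barrier parameter bound for the entropic barrier \cite{Ch}.

We next recall stochastic localization; see \cite{KL2} for these facts. Let $W$ be a Brownian motion independent of $X$, and let $\theta_t=tX+W_t$. The law $\mu_t$ of $X$ given $(\theta_s)_{s\leq t}$ is proportional to $e^{\skp{\theta_t,x}-t|x|^2/2}\mu$. Let $a_t$ be its barycenter and $A_t$ its covariance. Then $B_t=\theta_t-\int_0^ta_s\,ds$ is a Brownian motion, and
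\begin{equation}\label{SL}
d\mu_t(x)=\skp{x-a_t,dB_t}\mu_t(x),\qquad da_t=A_t\,dB_t,\qquad \norm{A_t}\leq1/t .
\end{equation}
Moreover, $\E\Tr A_t$ is nonincreasing, so
\begin{equation}\label{MI}
\E D(\mu_t\|\mu)=\frac12\int_0^t\E\Tr A_s\,ds\geq\frac t2\,\E\Tr A_t .
\end{equation}

Finally, we need two facts about tensors of order at least two. If one index of $S$ takes $n$ values, then $|S|^2\leq n\norm S_\flat^2$. If $S\cdot S'$ is obtained by summing over a single common index, then
\begin{equation}\label{Contr}
\norm{S\cdot S'}_\flat\leq\norm S_\flat\norm{S'}_\flat .
\end{equation}
Indeed, in any flattening of $S\cdot S'$ one factor, say $S$, carries an input and the other carries an output. Regard the common index as an output of $S$ and an input of $S'$. The flattening is then $(S'\otimes I)(S\otimes I)$, up to permutations of the indices.

\section{Expected mean width of the random polytope}\label{SecWidth}

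In this section we deduce Theorem \ref{Main} from Theorem \ref{CovThm}. Put $t_*=r^2/(2\log n)$. In both cases of the theorem $q_*=t_*n/2$, and
\begin{equation}\label{Psi}
\sqrt n\,\Psi=\min_{0<t\leq t_*}\frac{q+tn/2}{\sqrt t}.
\end{equation}

\begin{prop}\label{Width}
Fix $\eps\in(0,1)$. Uniformly in $\mu$, $p>0$ and $0<t\leq(1-\eps)t_*$,
$$
\E h_{Q_p}(G)\leq(1+o(1))\frac{p+tn/2}{\sqrt t}.
$$
\end{prop}

\begin{proof}
Write $h=h_{Q_p}$ and $\xi=\theta_t-ta_t$.

\emph{Step 1.} By \eqref{SL}, $B_t=\xi+M_t$ with $M_t=\int_0^tsA_s\,dB_s$. We use the following comparison, as in \cite{EL}: if $H_s$ is symmetric and adapted with $\norm{H_s}\leq c$, then $\E h(\int_0^tH_s\,dB_s)\leq c\,\E h(B_t)$. To see it, add $\int_0^t(c^2-H_s^2)^{1/2}dB_s'$, with $B'$ independent, and apply Jensen's inequality.

Let $\tau$ be the first time that $\norm{A_s}=L+1$. By Lemma \ref{Laplace} and Theorem \ref{CovThm}, there is $L=L(\eps)$ with $\Pro(\tau<t)=o(1)$. Apply the comparison to $M_{t\wedge\tau}$, and conditionally to $M_t-M_{t\wedge\tau}$, where $\norm{sA_s}\leq1$. This gives
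$$
\E h(M_t)\leq\big((L+1)t+\Pro(\tau<t)\big)\E h(B_t).
$$
Since $h$ is subadditive,
\begin{equation}\label{Step1}
\sqrt t\,\E h(G)\leq(1+o(1))\E h(\xi).
\end{equation}

\emph{Step 2.} By Pr\'ekopa's theorem the function
$$
\psi(y)=-\log\int e^{\skp{\xi,x}-t|x-y|^2/2}d\mu(x)
$$
is convex. At $y=a_t$ the measure being integrated is proportional to $\mu_t$, so $\nabla\psi(a_t)=0$. Hence, for every probability measure $\nu$ with barycenter $y$, the Gibbs variational principle gives
\begin{equation}\label{Step2}
D(\nu\|\mu)+\frac t2\Tr\Cov\nu-\skp{\xi,y}\geq\psi(y)\geq\psi(a_t),
\end{equation}
with equality for $\nu=\mu_t$. Now $\E\skp{\xi,a_t}=\E\skp{\theta_t,X}-t\E|a_t|^2=t\E\Tr A_t$. Together with \eqref{MI}, the equality case shows that $\E\psi(a_t)\geq0$.

\emph{Step 3.} Fix $\delta\in(0,1)$ and $\ell>1$. Let $x\in Q_p$, $y=(1-\delta)x$ and $b=\nabla\Lambda^*(y)$. The measure $\nu\propto e^{\skp{b,\cdot}}\mu$ has barycenter $y$, and $D(\nu\|\mu)=\Lambda^*(y)\leq p$. Convexity of $\Lambda^*$ gives $\skp{b,y}\leq p/\delta$. By Lemma \ref{LogCov}, the eigenvalues $\lambda_i$ of $\Sigma=\Cov\nu$ satisfy $\sum_i\log^2\lambda_i\leq Cp/\delta$.

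Let $Z$ have law $\nu$, and put $Y=(\ell^{-1}I-\Sigma^{-1})_+^{1/2}Z+G$, with $G$ independent of $Z$. Let $\nu_Y$ be the law of $Z$ given $Y$. The Gaussian bound for mutual information and the best linear estimator give, respectively,
\begin{align*}
\E D(\nu_Y\|\mu)-D(\nu\|\mu)&\leq\frac12\sum_i\log_+\frac{\lambda_i}\ell\leq\frac{Cp}{\delta\log\ell},\\
\E\Tr\Cov\nu_Y&\leq\sum_i\min\{\lambda_i,\ell\}\leq n+\ell\sum_i|\log\lambda_i|\leq n+C\ell\sqrt{np/\delta}.
\end{align*}
Apply \eqref{Step2} to $\nu_Y$ and average over $Y$. Then take the supremum over $x$ and the expectation over $\xi$. Since $t\sqrt{np}\leq\sqrt t\,(p+tn/2)$, we get
$$
(1-\delta)\E h(\xi)\leq\Big(1+\frac C{\delta\log\ell}+C\ell\sqrt{t/\delta}\Big)\Big(p+\frac{tn}2\Big).
$$
Letting $n\to\infty$, then $\ell\to\infty$, then $\delta\to0$, we conclude by \eqref{Step1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
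Replace $K$ by $K/L_K$, and let $\mu$ be the uniform probability measure on it.

(i) Let $p=\log N$ and $H=\max\{h_{Q_p}(\theta),h_{Q_p}(-\theta)\}$. By \eqref{Qp} and Chernoff's bound, $\Pro(|\skp{X,\theta}|>uH)\leq2e^{-up}$ for $u\geq1$. A union bound gives $\E h_{K_N}(\theta)\leq(1+2/p)H$. If $R$ is the circumradius of $Q_p$ about $0$, the Gaussian Poincar\'e inequality then yields
\begin{equation}\label{Poly}
\E h_{K_N}(G)\leq(1+2/p)\big(\E h_{Q_p}(G)+R\big).
\end{equation}

Suppose that $p\leq n/\sqrt{\log n}$. Then $p=(1+o(1))q$ and $R\leq Cq$. Since $\eps$ is arbitrary, Proposition \ref{Width} and \eqref{Psi} give $\E h_{Q_p}(G)\leq(1+o(1))\sqrt n\,\Psi$.

For larger $p$, put $\lambda=(\log n)^{-1/4}$. Concavity of $e^{-\Lambda^*/n}$ gives $\lambda Q_p\subseteq Q_{p'}$, where
$$
p'=-n\log(1-\lambda q/n)\leq\lambda q/(1-\lambda).
$$
Here $t_*n/\lambda=o(q)$. Thus \eqref{Qp} and Proposition \ref{Width}, applied to $Q_{p'}$, give the same bounds for $R$ and $\E h_{Q_p}(G)$ as before. In both cases $R\leq C\sqrt{t_*n}\,\Psi=o(\sqrt n\,\Psi)$, so (i) follows from \eqref{Poly}.

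(iii) Let $|y|\leq2\sqrt n$ and $\nu_s\propto e^{-s|x-y|^2}\mu$. By Lemma \ref{LogCov}, $|\log\Cov\nu_s|^2\leq Csn$. Therefore
$$
-\frac d{ds}\log\E e^{-s|X-y|^2}\geq\Tr\Cov\nu_s\geq n+\Tr\log\Cov\nu_s\geq n(1-C\sqrt s).
$$
Integrating up to $s=c\eta^2$ and using Markov's inequality,
\begin{equation}\label{Small}
\Pro\big(|X-y|^2\leq(1-\eta)n\big)\leq e^{-c\eta^3n},\qquad 0<\eta<1 .
\end{equation}

Fix $\eps\in(0,1/2)$ and call $x$ good if $\big||x|^2-n\big|\leq\eps^2n/4$. By Theorem \ref{KLS}, $X$ is good with probability $1-o(1)$. If $x,x'$ are good and $\skp{x,x'}\geq\eps n$, then $|x'-\eps x|^2\leq(1-\eps^2/2)n$. By \eqref{Small}, the sample contains such a pair with probability at most $N^2e^{-c\eps^6n}=o(1)$. So, with probability $1-o(1)$, at least $N/2$ of the points have pairwise squared distances at least $2(1-2\eps)n$. As $\eps$ is arbitrary, the Sudakov--Fernique inequality gives
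\begin{equation}\label{Lower}
\E w(\conv\{X_1,\dots,X_N\})\geq(1-o(1))\sqrt{2\log N}.
\end{equation}

(ii) By (i) and (iii), only the lower bound for $q>q_*$ remains. In our normalization the vertices of the cross-polytope have norm $\sqrt{(n+1)(n+2)/2}$, and those of the simplex have norm $\sqrt{n(n+2)}$. In both cases $w(K)=(1+o(1))n/\sqrt{2q_*}$.

Define $\lambda\in(0,1)$ by $N(1-\lambda)^n=e^{q_*}$. Given $\theta$, choose $v\in K$ with $\skp{v,\theta}=h_K(\theta)$. The number of sample points in $\lambda v+(1-\lambda)K$ is binomial with mean $e^{q_*}$. It is at least $N'=\lceil e^{q_*}/2\rceil$ with probability $1-o(1)$, and given their number these points are independent and uniform in that set. As $h_{K_N}\geq0$,
$$
\E h_{K_N}(\theta)\geq(1-o(1))\Big(\lambda h_K(\theta)+(1-\lambda)\E\max_{i\leq N'}\skp{X_i,\theta}\Big).
$$
Integrating over the sphere and using \eqref{Lower} for $N'$,
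$$
\E w(K_N)\geq(1-o(1))\frac{\lambda n+2(1-\lambda)q_*}{\sqrt{2q_*}} .
$$
Since $q=n-n(1-\lambda)e^{-q_*/n}$, we have $\lambda n\leq q\leq\lambda n+(1-\lambda)q_*$. The numerator is therefore at least $q+q_*-\lambda q_*\geq(1-q_*/n)(q+q_*)$.
\end{proof}

\section{Covariance Estimates}\label{SecCov}

In this section we deduce Theorem \ref{CovThm} from Theorem \ref{Chaos}, by approximating $A_t$ with a polynomial in finitely many Brownian increments. Let $\kappa_d(\nu)$ be the $d$-th cumulant tensor of $\nu$. The first lemma uses Appell polynomials, in the spirit of the recent work on the KLS conjecture.

\begin{lem}\label{Cum}
If $\nu$ is log-concave and $d\geq2$, then $\norm{\kappa_d(\nu)}_\flat\leq d!\,(C\norm{\Cov\nu})^{d/2}$.
\end{lem}

\begin{proof}
Let $c^2$ be the Poincar\'e constant of $\nu$ and $\Lambda_\nu$ its logarithmic Laplace transform. Define symmetric tensors $H_a(x)$ by
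$$
e^{\skp{z,x}-\Lambda_\nu(z)}=\sum_{a\geq0}\skp{H_a(x),z^{\otimes a}}.
$$
For $a\geq1$ and a symmetric tensor $S$, the function $\skp{H_a,S}$ has mean zero and $k$-th partial derivative $\skp{H_{a-1},S[e_k]}$. By induction its $L^2(\nu)$ norm is at most $c^a|S|$. Hence the operator $\Gamma_{ab}=\int H_a\otimes H_b\,d\nu$ has norm at most $c^{a+b}$. Moreover,
$$
\Lambda_\nu(z+w)-\Lambda_\nu(z)-\Lambda_\nu(w)=\log\Big(1+\sum_{a,b\geq1}\skp{z^{\otimes a},\Gamma_{ab}w^{\otimes b}}\Big).
$$
Expand the logarithm and compare the terms of bidegree $(a,b)$. The corresponding flattening of $\kappa_{a+b}(\nu)/(a!b!)$ is a sum of at most $2^{a+b}$ symmetrized tensor products of operators $\Gamma_{a_ib_i}$, where $\sum a_i=a$ and $\sum b_i=b$. The coefficients have modulus at most $1$. Its norm is thus at most $(2c)^{a+b}$, and Theorem \ref{KLS} applies.
\end{proof}

For a random tensor $S$ on $\R^n$ and an even integer $p$, let $\norm S_p$ be the maximum of $(\E\Tr(T^*T)^{p/2})^{1/p}$ over the flattenings $T$ of $S$. If $\norm S_\flat\leq M$ almost surely, then $|S|^2\leq nM^2$, so $\norm S_p\leq n^{1/p}M$. The next lemma is a standard form of the noncommutative Burkholder inequality.

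\begin{lem}\label{BDG}
If $S_s$ is an adapted tensor of order at least three, with locally bounded moments, then
$$
\Big\lVert\int_0^tS_s[dB_s]\Big\rVert_p^2\leq p\int_0^t\norm{S_s}_p^2\,ds .
$$
\end{lem}

\begin{proof}
Suppose that $dM=\sum_kH_k\,dB_k$ with symmetric matrices $H_k$. For $0\leq a\leq p-2$ we have $\Tr(H_kM^aH_kM^{p-2-a})\leq\Tr(H_k^2M^{p-2})$. It\^o's formula and H\"older's inequality then give
$$
\frac d{ds}\norm M_p^2\leq(p-1)\Big\lVert\Big(\sum_kH_k^2\Big)^{1/2}\Big\rVert_p^2.
$$
Apply this to $M=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, where $T$ is a flattening of the integral. The two diagonal blocks of $\sum_kH_k^2$ are Gram matrices of flattenings of $S_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CovThm}]
We may assume that $\eps\leq1/4$. Let $\tau$ be the first time that $\norm{A_s}=L+1$, and write $\kappa_d(s)=\kappa_d(\mu_{s\wedge\tau})$. By Lemma \ref{Cum} there is $R=R(L)\geq1$ such that, for $d\geq2$,
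\begin{equation}\label{Analytic}
\norm{\kappa_d(s)}_\flat\leq R^dd!,\qquad \norm{\nabla^d\Lambda(b)}_\flat\leq R^dd!\quad(|b|\leq\rho).
\end{equation}
Choose an integer $J$ with $\eta:=2eR\rho/\sqrt J\leq1/(64R^2)$. Put
$$
\delta=\frac{(1-\eps)\rho^2}{2J\log n},\qquad t_k=k\delta.
$$
We must show that $\Pro(\tau\leq t_J)=o(1)$.

\emph{Step 1: expansion on one interval.} By \eqref{SL}, the logarithmic Laplace transform $\Lambda_s$ of $\mu_s$ satisfies
$$
d\Lambda_s(z)=\skp{\nabla\Lambda_s(z)-a_s,dB_s}-\tfrac12|\nabla\Lambda_s(z)-a_s|^2ds .
$$
Differentiating $d\geq2$ times at $z=0$, we get $d\kappa_d=\kappa_{d+1}[dB_{s\wedge\tau}]+U_d\,ds$. The drift $U_d$ is a sum of single contractions of two cumulants of order at least two. By \eqref{Contr}, $\norm{U_d}_\flat\leq C(d,R)$.

Iterating this equation $\ell$ times on $[t_{k-1},t_k]$ gives
\begin{equation}\label{Taylor}
\kappa_d(t_k)=\sum_{j<\ell}\kappa_{d+j}(t_{k-1})[I_j^k]+\mathcal R,
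\end{equation}
where $I_j^k$ is the $j$-fold iterated It\^o integral of $B_{\cdot\wedge\tau}$ on that interval. The remainder $\mathcal R$ consists of the $\ell$-fold iterated integral of $\kappa_{d+\ell}$ and of terms containing a drift.

Let $p=p(\ell)$ be the least even integer that is at least $(\log n)/\ell$. For large $n$ we have $n^{1/p}\leq e^\ell$ and $p\delta\leq\rho^2/(J\ell)\leq1$. By Lemma \ref{BDG} the drift terms have $\norm\cdot_p$ norm $O(\delta)$ for fixed $d$ and $\ell$, and
\begin{equation}\label{Rem}
\norm{\mathcal R}_p\leq\frac{(p\delta)^{\ell/2}}{\sqrt{\ell!}}e^\ell R^{d+\ell}(d+\ell)!+o(1)\leq d!\,(2R)^d\eta^\ell+o(1).
\end{equation}
Take $d=2$ and $\ell=1$. Since $p\to\infty$, Markov's inequality shows that with probability $1-o(1)$
\begin{equation}\label{Incr}
\norm{A_{t_k\wedge\tau}-A_{t_{k-1}\wedge\tau}}\leq1/4,\qquad 1\leq k\leq J .
\end{equation}

\emph{Step 2: polynomial approximation.} Fix $1\leq i\leq J$. Expand $\kappa_2(t_i)$ by \eqref{Taylor} to an order $\ell_i$. Expand each resulting coefficient on the preceding interval to an order $\ell_{i-1}$, and continue down to time $0$.

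A remainder created on the $k$-th interval is afterwards integrated over the later intervals. As $p(\ell_k)\delta\leq1$, Lemma \ref{BDG} shows that this does not increase its $\norm\cdot_{p(\ell_k)}$ norm. The number of these remainders and their tensor orders $d$ depend only on $\ell_{k+1},\dots,\ell_i$. We can therefore choose $\ell_i,\dots,\ell_1$ successively, independently of $n$ and $\mu$, so that on each interval the numbers $d!(2R)^d\eta^{\ell_k}$ add up to at most $1/(16J)$. By Markov's inequality on each interval, the total error has operator norm at most $1/8$ with probability $1-o(1)$.

Consider the polynomial on $\R^{in}$
$$
P(b_1,\dots,b_i)=-I+\sum_{j_1<\ell_1,\dots,j_i<\ell_i}\frac{\kappa_{2+j_1+\dots+j_i}(\mu)[b_1^{\otimes j_1},\dots,b_i^{\otimes j_i}]}{j_1!\cdots j_i!}.
$$
It vanishes at $0$, and by \eqref{Analytic} its coefficient tensors have bounded $\norm\cdot_\flat$ norm. Let $Z=(B_{t_k}-B_{t_{k-1}})_{k\leq i}$, a centered Gaussian vector with covariance $\delta I$. On $\{\tau\geq t_i\}$, the symmetrization of $j!\,I_j^k$ is the Hermite polynomial $e^{-\delta\Delta/2}b_k^{\otimes j}$ evaluated at $Z$. Hence, outside an event of probability $o(1)$,
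\begin{equation}\label{Approx}
\tau\geq t_i\quad\Longrightarrow\quad\norm{A_{t_i}-I-P_\delta(Z)}\leq1/8 .
\end{equation}

\emph{Step 3: conclusion.} Suppose that $\sum_k|b_k|^2\leq\rho^2/J$. The polygonal path with increments $b_1,\dots,b_i$ then stays in $\rho B_2^n$. Expand $\nabla^2\Lambda(b_1+\dots+b_i)$ backwards along this path by the ordinary Taylor formula, with the same orders $\ell_k$. By \eqref{Analytic}, a remainder for $\nabla^d\Lambda$ has $\norm\cdot_\flat$ norm at most
$$
R^{d+\ell_k}(d+\ell_k)!\,|b_k|^{\ell_k}/\ell_k!\leq d!\,(2R)^d\eta^{\ell_k},
$$
and contraction with the later increments does not increase it. Thus
$$
\norm{P(b)}\leq\norm{\nabla^2\Lambda(b_1+\dots+b_i)-I}+\tfrac1{16}\leq L-1+\tfrac1{16}.
$$

Apply Theorem \ref{Chaos} with radius $\rho/\sqrt J$ and time $\delta$, and use \eqref{Approx}. With probability $1-o(1)$ we have $\norm{A_{t_i}}\leq L+1/2$ for all $0\leq i\leq J$ with $t_i\leq\tau$. If $t_i<\tau\leq t_{i+1}$ for some $i<J$, then \eqref{Incr} gives $\norm{A_\tau}\leq L+3/4$, which is impossible.
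\end{proof}

\section{Estimates for Gaussian Matrices}\label{SecGauss}

In this section we prove Theorem \ref{Chaos}. The main task is to bound multiplication by $P_s$ on vector-valued polynomials of low degree. Put $h=\max_{|b|\leq\rho}\norm{P(b)}$ and let
$$
0<s\leq s_0:=(\log n)^{-2/3}.
$$
Constants may now depend on $d_0,M,\rho$; in particular $h\leq C$. All estimates are uniform in $s$ and $P$.

We use the standard Fock space formalism (see \cite{Ja}). Let $\gamma_s$ be the law of $\sqrt s\,G$ in $\R^m$, and let $V=\C^m$. The Hermite expansion identifies $L^2(\gamma_s;\C^n)$, whose norm we also denote by $\norm\cdot$, with $\bigoplus_{\ell\geq0}\C^n\otimes\Sym^\ell V$. We call $\ell$ the level. The operators $z_k=s\partial_k$ and $z_k^*=x_k-s\partial_k$ satisfy $[z_k,z_l^*]=s\delta_{kl}$.

Let $a,b\leq d_0$. For an operator $S:\C^n\otimes V^{\otimes b}\to\C^n\otimes V^{\otimes a}$ with $n\times n$ blocks $S_{\mathbf{ij}}$, put
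$$
\widehat S=\sum_{\mathbf i,\mathbf j}S_{\mathbf{ij}}\,z^*_{i_1}\cdots z^*_{i_a}z_{j_1}\cdots z_{j_b}.
$$
Operators on $V^{\otimes k}$ are understood to act as the identity on $\C^n$. On level $\ell+b$,
\begin{equation}\label{Level}
\widehat S=s^{(a+b)/2}\frac{\sqrt{(\ell+a)!(\ell+b)!}}{\ell!}\,\Sym\circ(S\otimes I_V^{\otimes\ell}).
\end{equation}
If $a=b=k$, this can be written as
\begin{equation}\label{Tuples}
\widehat S=s^k\sum_US^U,
\end{equation}
where $U$ runs over the ordered $k$-tuples of distinct tensor factors, and $S^U$ acts on these factors and on $\C^n$.

Let $S^{a,b}$ be $S_{a+b}$ regarded as an operator as above. Multiplication by $P_s$ is
\begin{equation}\label{Wick}
P_s=\sum_{1\leq a+b\leq d_0}\binom{a+b}a\widehat{S^{a,b}},\qquad\text{and}\qquad (\widehat{S^{a,b}})^*=\widehat{S^{b,a}}.
\end{equation}
Fix $0<\rho_1<\rho$, and let $\Pi$ be the projection onto the levels $\ell\leq\rho_1^2/(4s)$. By \eqref{Level}, $\norm{\widehat S\Pi}\leq C\norm S$.

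\begin{lem}\label{Double}
Let $y_\alpha$ be Hermitian operators on $V^{\otimes k}$, $1\leq k\leq d_0$, with $\sum_\alpha y_\alpha^2\leq I$. For every $S$ as above,
$$
\Big\lVert\sum_\alpha[\widehat y_\alpha,[\widehat y_\alpha,\widehat S]]\,\Pi\Big\rVert\leq Cs^2\norm S .
$$
\end{lem}

\begin{proof}
It suffices to work on one level. The sum in \eqref{Tuples} commutes with $\Sym$, so by \eqref{Level} we may replace $\widehat S$ by $S'=S\otimes I_V^{\otimes\ell}$.

In the first commutator, the tuples contained in the $\ell$ untouched factors cancel. This leaves $O(s^{1-k})$ terms, each acting on a bounded number of factors. For each of them the second commutator again leaves $O(s^{1-k})$ terms. Every remaining term is $\pm s^{2k}$ times one of
$$
\sum_\alpha y_\alpha^Uy_\alpha^{U'}S',\qquad\sum_\alpha y_\alpha^US'y_\alpha^{U'},\qquad\sum_\alpha S'y_\alpha^Uy_\alpha^{U'} .
$$
These have norm at most $\norm S$ by the Cauchy--Schwarz inequality.
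\end{proof}

\begin{lem}\label{Reduce}
Let $S=S^{a,b}$ and $k=a+b\geq1$. There is a Hermitian operator $y=(y_{ij})_{i,j\leq n}$ on $\C^n\otimes V^{\otimes k}$, with $\sum_{i,j}y_{ij}^*y_{ij}\leq CI$, such that
$$
\norm{\widehat SF}^2\leq\skp{F,YF}+\Big(\sum_{i,j}\norm{(\widehat y_{ij}-Y_{ij})F}^2\Big)^{1/2}+C\sqrt s
$$
for every Hermitian $n\times n$ matrix $Y$ and every $F=\Pi F$ with $\norm F\leq1$.
\end{lem}

\begin{proof}
Define $y$ by its $n\times n$ blocks $y_{(\mathbf j',\mathbf i),(\mathbf j,\mathbf i')}=(S_{\mathbf i'\mathbf j'})^*S_{\mathbf{ij}}$. It is Hermitian, and $\norm y_\flat\leq M^2$ by \eqref{Contr}. In particular $\norm y\leq M^2$. The flattening in which both $\C^n$ indices are outputs gives $\sum_{i,j} y_{ij}^*y_{ij}\leq M^4I$.

In $\widehat S^*\widehat S$, move every $z^*$ to the left of every $z$. The term in which no commutator appears is $\widehat y$. Each other term is $s^c\widehat T$, where $c\geq1$ and $T$ is a product of $S^*\otimes I$, a permutation of factors and $S\otimes I$. Hence, with $Z=\widehat y-Y$,
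$$
\norm{\widehat SF}^2\leq\skp{F,YF}+\norm{ZF}+Cs .
$$

Let $F_1,\dots,F_n$ be the components of $F$. Since $Z_{ij}^*=Z_{ji}$,
$$
\norm{ZF}^2=\sum_{i,j,l}\skp{Z_{jl}F_i,Z_{il}F_j}+\sum_{i,j,l}\skp{F_i,[\widehat y_{il},\widehat y_{lj}]F_j}.
$$
By the Cauchy--Schwarz inequality, the first sum is at most $\sum_{i,l}\norm{Z_{il}F}^2$. Expand the second by \eqref{Tuples}. On each level only the $O(s^{1-2k})$ intersecting pairs $U,U'$ contribute, each with weight $s^{2k}$. For such a pair, one order of the product gives the quadratic form of $y^Uy^{U'}$, which has norm at most $M^4$. The other order gives a form bounded by $\norm{\sum y_{il}^*y_{il}}\leq M^4$, by the same use of Cauchy--Schwarz as in the first sum. So the second sum is $O(s)$.
\end{proof}

\begin{prop}\label{Low}
$\norm{\Pi P_s\Pi}\leq h+o(1)$.
\end{prop}

\begin{proof}
Since we may replace $P$ by $-P$, it suffices to bound the largest eigenvalue $\lambda$ of $\Pi P_s\Pi$ on the range of $\Pi$.

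Write each operator $y$ from Lemma \ref{Reduce} as $\sum_\alpha e_\alpha\otimes y_\alpha$, where $(e_\alpha)$ is an orthonormal basis of the Hermitian $n\times n$ matrices. The $y_\alpha$ are Hermitian, and they are related to the $y_{ij}$ by a unitary change of basis in $\C^{n^2}$. Let $\alpha$ run over the union of these families for all $a,b$. Viewed as block diagonal operators on $\mathcal V=\bigoplus_{k=1}^{d_0}V^{\otimes k}$, they satisfy $\sum_\alpha y_\alpha^2\leq CI$.

\emph{Step 1: a near maximizer on which the $\widehat y_\alpha$ are almost constant.} For a block diagonal operator $T=\bigoplus T_k$ on $\mathcal V$, put $\widehat T=\sum_k\widehat T_k$. For $F=\Pi F$ define the block diagonal operator $\Gamma(F)\geq0$ by
$$
\Tr(T\,\Gamma(F))=\skp{F,\widehat TF}\quad\text{for all such }T.
$$
Put $\Theta(F)=\Gamma(F)+I/\dim\mathcal V$. If $\norm F=1$, then $\Tr\Theta\leq C$ and $\norm{\log\Theta}\leq C\log n$.

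Let $\eta=(\log n)^{-7/6}$, and let $F$ maximize
\begin{equation}\label{Penal}
\skp{F,P_sF}+\eta\Tr\big(\Theta(F)\log\Theta(F)\big)
\end{equation}
over the unit sphere of the finite-dimensional range of $\Pi$. As $\eta\log n\to0$,
\begin{equation}\label{Near}
\skp{F,P_sF}\geq\lambda-o(1).
\end{equation}
Put $T=I+\log\Theta(F)$ and $H=\Pi(P_s+\eta\widehat T)\Pi$. The first variation of \eqref{Penal} gives $HF=\omega F$ for some real $\omega$.

Let $c_\alpha=\skp{F,\widehat y_\alpha F}$ and $F_\alpha=(\widehat y_\alpha-c_\alpha)F$. This vector is orthogonal to $F$ and lies in the range of $\Pi$. For real $u$,
$$
\Gamma\Big(\frac{F+uF_\alpha}{\norm{F+uF_\alpha}}\Big)=\Gamma(F)+uD_\alpha+u^2\big(\Gamma(F_\alpha)-\norm{F_\alpha}^2\Gamma(F)\big)+O(u^3),
$$
where $D_\alpha$ is Hermitian and $\Tr(y_\alpha D_\alpha)=2\norm{F_\alpha}^2$. In an eigenbasis of $\Theta=\Theta(F)$, with eigenvalues $\vartheta_i$, the Hessian of $\Tr(\Theta\log\Theta)$ is
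$$
\mathcal E(D)=\sum_{i,j}|D_{ij}|^2\frac{\log\vartheta_i-\log\vartheta_j}{\vartheta_i-\vartheta_j}\geq\sum_{i,j}\frac{2|D_{ij}|^2}{\vartheta_i+\vartheta_j}.
$$
The second variation of \eqref{Penal} is nonpositive, which means that
$$
\eta\,\mathcal E(D_\alpha)\leq2\skp{F_\alpha,(\omega-H)F_\alpha}=\skp{F,[\widehat y_\alpha,[\widehat y_\alpha,H]]F}.
$$
The $\widehat y_\alpha$ commute with $\Pi$, so Lemma \ref{Double} gives
$$
\sum_\alpha\mathcal E(D_\alpha)\leq\frac{Cs^2(1+\eta\log n)}\eta\leq C(\log n)^{-1/6}.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Pure}
2\sum_\alpha\norm{F_\alpha}^2=\sum_\alpha\Tr(y_\alpha D_\alpha)\leq\Big(\sum_\alpha\Tr(\Theta y_\alpha^2)\Big)^{1/2}\Big(\sum_\alpha\mathcal E(D_\alpha)\Big)^{1/2}=o(1).
\end{equation}

\emph{Step 2: reduction to matrices of bounded rank.} To each $y$ associate the Hermitian matrix $Y=\sum_\alpha c_\alpha e_\alpha$, summing over its own family. Since $c_\alpha=\Tr(y_\alpha\Gamma(F))$,
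$$
|Y|^2\leq\Tr\Gamma(F)\sum_\alpha\Tr(y_\alpha^2\Gamma(F))\leq C .
$$
Fix $\delta>0$. Let $\pi$ be the orthogonal projection of $\C^n$ onto the span of all eigenvectors of the matrices $Y$ with eigenvalue greater than $\delta^2$. Its rank is at most $C\delta^{-4}$.

Apply Lemma \ref{Reduce} to $(I-\pi)F$. The $\widehat y_{ij}$ commute with $\pi$, so \eqref{Pure} gives $\norm{\widehat{S^{a,b}}(I-\pi)F}\leq\delta+o(1)$ for all $a,b$. By \eqref{Wick} and \eqref{Near},
\begin{equation}\label{Finite}
\lambda\leq\skp{F,\pi P_s\pi F}+C\delta+o(1).
\end{equation}

\emph{Step 3: the case of bounded rank.} We follow Borell's argument for the tails of Gaussian chaos (see \cite{Led}). Let $Q=\pi P\pi$ and $Q_s=\pi P_s\pi$. The coefficient tensors of $Q$ have Euclidean norm at most $M\sqrt{\operatorname{rank}\pi}$. The Hermite expansion of $Q_s(x+b)$ in $x$ has constant term $Q(b)$. Hence every coefficient tensor of the polynomial $b\mapsto Q_s(x+b)-Q(b)$ has mean square Euclidean norm at most $C(\delta)s$ under $\gamma_s$. For large $n$, the set of $x$ with
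$$
\max_{|b|\leq\rho}\norm{Q_s(x+b)}\leq h+\delta
$$
therefore has measure at least $1/2$. By Gaussian isoperimetry, $\Omega=\{x:\norm{Q_s(x)}>h+\delta\}$ satisfies $\gamma_s(\Omega)\leq e^{-\rho^2/(2s)}$.

Let $\beta\in(0,1)$. Hypercontractivity gives $\norm F_{L^{2+\beta}}^2\leq(1+\beta)^{\rho_1^2/(4s)}$, and it shows that every fixed moment of $|Q_s|$ is bounded. By H\"older's inequality,
$$
\int_\Omega\norm{Q_s(x)}\,|F(x)|^2d\gamma_s\leq C(\beta,\delta)\exp\Big(\frac{\beta\rho_1^2}{4s}-\frac{\beta(1-\beta)}{2+\beta}\cdot\frac{\rho^2}{2s}\Big).
$$
Since $\rho_1<\rho$, this is $o(1)$ for a small fixed $\beta$. Thus $\skp{F,Q_sF}\leq h+\delta+o(1)$. As $\delta$ is arbitrary, \eqref{Finite} completes the proof.
\end{proof}

It remains to turn this into a bound on the number of large eigenvalues. We show that a weighted count of them grows quickly in time. Since it is $O(n)$ at time $s_0$, it must be small at time $t$.

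\begin{proof}[Proof of Theorem \ref{Chaos}]
Fix $0<\rho_2<\rho_1$, and let $\Pi'$ project onto the levels at most $\rho_2^2/(4s)$. Multiplication by $P_s$ raises the level by at most $d_0$. So Proposition \ref{Low} gives, for each fixed $j$,
\begin{equation}\label{Powers}
\norm{P_s^j\Pi'}\leq(h+o(1))^j .
\end{equation}
Let $\chi(x)$ be the spectral projection of $P_s(x)$ on $[h+\eps/2,\infty)$. Then $\norm{\chi\Pi'}\leq(h+\eps/2)^{-j}\norm{P_s^j\Pi'}$. Since $j$ is arbitrary and $h\leq C$, we get $\norm{\Pi'\chi}=o(1)$.

For a function $F$ with level components $F^{(\ell)}$ we have $s\norm{\nabla F}^2=\sum_\ell\ell\norm{F^{(\ell)}}^2$. Consequently
\begin{equation}\label{FK}
F=\chi F\quad\Longrightarrow\quad\norm{\nabla F}^2\geq(1-o(1))\frac{\rho_2^2}{4s^2}\norm F^2 .
\end{equation}

Fix an integer $k\geq2$. Put $g(u)=(u-h-\eps/2)_+^k$, $f=g^2$ and
$$
\phi(s)=\E\Tr f(P_s(W_s)),
$$
where $W$ is a Brownian motion in $\R^m$. The process $P_s(W_s)$ is a martingale. In an eigenbasis of $P_s(W_s)$, with eigenvalues $\lambda_i$, It\^o's formula reads
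$$
\phi'(s)=\frac12\,\E\sum_{i,j,l}(\partial_lP_s)_{ij}^2\,\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}.
$$
We have $f''=(4-2/k)(g')^2$. As in the Stroock--Varopoulos inequality, Cauchy--Schwarz gives
$$
\frac{f'(u)-f'(v)}{u-v}\geq\Big(4-\frac2k\Big)\Big(\frac{g(u)-g(v)}{u-v}\Big)^2 .
$$
Applying \eqref{FK} to each column of $g(P_s)$, we obtain for $0<s\leq s_0$
$$
\phi'(s)\geq\Big(2-\frac1k\Big)\int|\nabla(g(P_s))|^2d\gamma_s\geq\Big(1-\frac\eps2\Big)\frac{\rho^2}{2s^2}\,\phi(s),
$$
provided that $\rho_2$ is close to $\rho$, $k$ is large, and then $n$ is large.

Applying \eqref{Powers} to the constant coordinate vectors gives $\phi(s_0)\leq C^{2k}n$. Integrating the differential inequality from $t$ to $s_0$,
$$
\phi(t)\leq C^{2k}n\exp\Big(-\Big(1-\frac\eps2\Big)\frac{\rho^2}2\Big(\frac1t-\frac1{s_0}\Big)\Big)\leq n^{-\eps/2+o(1)} .
$$
So $P_t(W_t)$ has an eigenvalue above $h+\eps$ with probability at most $(2/\eps)^{2k}\phi(t)=o(1)$. The same argument applies to $-P$.
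\end{proof}

\end{document}
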